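\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\Qb}{\overline{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\half}{{1/2}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\pp}{\mathfrak p}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Half twists and Kuga-Satake varieties]
{Half twists and the simple factors of Kuga-Satake varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the Kuga-Satake variety of a Hodge structure of K3 type with an action of an arbitrary CM-field. Its simple factors are given by half twists of exterior powers over reflex fields, and we find their multiplicities and endomorphism algebras. For the fields $\QQ(\sqrt{-1})$ and $\QQ(\sqrt{-3})$ in rank at most $10$, and for a family of rank $12$, we realize all these half twists by algebraic cycles. The Hodge conjecture and the generalized Hodge conjecture follow for all products of copies of such a K3 surface and its Kuga-Satake variety.
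\end{abstract}

\maketitle
\begin{center}
{\sc Introduction}
\end{center}
\vskip15pt

Let $V$ be a polarized weight two Hodge structure with $\dim V^{2,0}=1$. When an imaginary quadratic field $K$ acts on $V$, van Geemen \cite[Theorem 3.10]{vG}, extending work of Voisin \cite{V}, proved that the Kuga-Satake Hodge structure $C^+(V)$ is a sum of copies of the half twists
$$
S_i=(\wedge^i_KV)(i-1)_\half,\qquad 0\leq i\leq \dim_KV.
$$
We strengthen this theorem in two ways.

First we allow $K$ to be any CM-field. The first section introduces the appropriate exterior powers, which are vector spaces over reflex fields of $K$. In the second section we prove Theorem \ref{main}. It gives the simple factors of $C^+(V)$ in terms of half twists, together with their multiplicities and endomorphism algebras, for every $K$ and in every rank. Two new phenomena occur. The half twist $V_\half$ itself need not appear in any power of $C^+(V)$, and Corollary \ref{when} says exactly when it does. Also, a simple factor can have a quaternion algebra over a CM-field as its endomorphism algebra.

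The Hodge conjecture predicts that these isomorphisms come from algebraic cycles. In the third section we prove this, for all $i$, when $K=\QQ(\sqrt{-1})$ or $\QQ(\sqrt{-3})$ and $\dim V\leq 10$, and when $K=\QQ(\sqrt{-3})$, $\dim V=12$ and the Clifford algebra of $V$ is split (Theorem \ref{cycles}). We find $S_2$ in the cohomology of a Fano threefold and $S_3$ in that of a cover of an elliptic curve. In particular, the full Kuga-Satake correspondence is algebraic for every K3 surface of Picard number at least $12$ with complex multiplication by one of these two fields. We do not prove algebraicity for arbitrary $K$ and arbitrary rank. Earlier work is discussed at the beginning of each of the last two sections.

\section{Half twists of exterior powers}

\subsection{Half twists.}
Hodge structures are rational and polarizable, so they form a semisimple category. Negative Hodge types are allowed, and $W$ is called effective if $W^{p,q}=0$ whenever $p<0$. If a number field $L$ acts on $W$, then $W_\rho$ denotes the eigenspace of the embedding $\rho:L\hookrightarrow\CC$, in $W\otimes\Qb$ or in $W\otimes\CC$.

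Suppose that $L$ is a CM-field with a CM-type $\Theta$. The half twist $W_\half$ of \cite{vG} has the same underlying space as $W$, but $W^{p,q}_\rho$ is given the type $(p-1,q)$ if $\rho\in\Theta$ and the type $(p,q-1)$ otherwise. Let $L_{-\half}$ be the weight one Hodge structure on $L$ whose $(1,0)$-part is $\oplus_{\rho\in\Theta}L_\rho$. Then (cf.\ \cite{Mo})
$$
W=W_\half\otimes_LL_{-\half}.
$$

\subsection{Hodge structures of K3 type.}\label{setup}
Throughout, $(V,\psi)$ is a polarized weight two Hodge structure with $V^{2,0}=\CC\omega$, the form $\psi$ being positive on real $(1,1)$-classes. A CM-field $K$ acts on this Hodge structure and $\psi(xv,w)=\psi(v,\bar xw)$ for $x\in K$. We write
$$
[K:\QQ]=2r,\qquad m=\dim_KV,\qquad n=mr,
$$
and $\epsilon$ is the embedding of $K$ with $\omega\in V_\epsilon$. The form $\psi$ pairs $V_\sigma$ perfectly with $V_{\bar\sigma}$ and trivially with the other eigenspaces. It is the trace of a hermitian form $H$ on $V$. If $\uu$ is the Lie algebra of the unitary group of $H$, viewed over $\QQ$, then for any CM-type $\Sigma$ of $K$
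$$
\uu\otimes\Qb=\oplus_{\sigma\in\Sigma}\,\mathfrak{gl}(V_\sigma).
$$

We will use the following theorem of Zarhin \cite{Z}. Let $T$ be a simple polarized weight two Hodge structure with $\dim T^{2,0}=1$. Then $E=\End_{Hod}(T)$ is a totally real field or a CM-field, and taking adjoints is complex conjugation on $E$. In the CM case the special Mumford-Tate group of $T$ is the full unitary group of the $E$-vector space $T$.

\subsection{Multidegrees.}
A multidegree is a function $a$ from the set of complex embeddings of $K$ to $\{0,\ldots,m\}$ with
$$
a(\sigma)+a(\bar\sigma)=m.
$$
There are $(m+1)^r$ of these. The group $\Gal(\Qb/\QQ)$ permutes them by $(ga)(\sigma)=a(g^{-1}\sigma)$. Let $K_a\subset\Qb$ be the fixed field of the stabilizer of $a$. It lies in the Galois closure of $K$, and complex conjugation maps $a$ to $m-a$. So $K_a$ is a CM-field unless $a$ is the constant function $m/2$, in which case $K_a=\QQ$. The number
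$$
n_a:=\prod_{\sigma\in\Sigma}\binom{m}{a(\sigma)}
$$
does not depend on the CM-type $\Sigma$. The fixed field of the stabilizer of $\Sigma$ is its reflex field $K_\Sigma$. Every CM-field $L\subset \Qb$ containing $K_\Sigma$ will be given the CM-type
$$
\Theta=\{\rho:L\hookrightarrow\CC:\;\epsilon\in\rho\Sigma\}.
$$

\subsection{Definition.}\label{wedge}
Given $a$ and $\Sigma$, let $L=K_aK_\Sigma$ and $i=\sum_{\sigma\in\Sigma}a(\sigma)$. The subspace
$$
U_a:=\bigotimes_{\sigma\in\Sigma}\wedge^{a(\sigma)}V_\sigma\;\subset\;(\wedge^iV)\otimes\Qb
$$
has dimension $n_a$ and is stable under $\Gal(\Qb/L)$. It therefore descends to an $L$-subspace
$$
\wedge^a_\Sigma V\;\subset\;(\wedge^iV)\otimes_\QQ L.
$$
The $\rho$-eigenspace of the complexification of $\wedge^a_\Sigma V$ is $\otimes_{\sigma\in\rho\Sigma}\wedge^{(\rho a)(\sigma)}V_\sigma$. Thus, if $L$ is given the type $(0,0)$, then $\wedge^a_\Sigma V$ is a sub-Hodge structure of weight $2i$ with an action of $L$. For $r=1$ and $\Sigma=\{\epsilon\}$ it is $\wedge^i_KV$.

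\section{Kuga-Satake varieties for arbitrary CM-fields}

\subsection{}
Mayanskiy \cite{Ma} decomposed $C^+(V)$ under $\uu$ over a splitting field, where the summands are the $U_a$, and computed the endomorphism algebra by Galois descent. For $m=1$ the Kuga-Satake variety is described by means of the total reflex algebra in \cite{AGHM}. Totally real endomorphism fields were treated by van Geemen \cite{vGr} and Schlickewei \cite{Sk}. What we add is the identification of the rational summands with half twists and a closed formula for their endomorphism algebras. Both come from comparing two modules over the Clifford algebra.

\subsection{Clifford modules.}\label{modules}
Let $C(V)$ be the Clifford algebra of $\psi$. It is central simple of degree $2^n$ over $\QQ$. Its Brauer class has order at most two, hence is that of a quaternion algebra. We have $\omega^2=0$, and $\omega\bar\omega+\bar\omega\omega$ is a nonzero scalar. So each finite dimensional left $C(V)$-module $N$ has a weight one Hodge structure with
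$$
N^{1,0}=\omega N_\CC=\ker(\omega:N_\CC\rightarrow N_\CC).
$$
For $N=C(V)$ the even part $C^+(V)$ is the Kuga-Satake Hodge structure, the first cohomology of the Kuga-Satake variety $KS(V)$. Right multiplication by an anisotropic vector interchanges the even and odd parts, so $C(V)\cong C^+(V)^2$.

Let $\iota$ be the isomorphism of $\mathfrak{so}(\psi)$ with the span of the elements $vw-wv$ in $C^+(V)$ for which $[\iota(X),v]=Xv$. The circle action defining the Hodge structure on $C(V)$ is left multiplication by a lift to $Spin(\psi)$ of the circle action on $V$ (\cite[\S 6]{vGk}). If $\End_{Hod}(V)=K$, it follows from Zarhin's theorem that the special Mumford-Tate group of $C(V)$ has Lie algebra $\iota(\uu)$, acting by left multiplication.

Now let $L\supset K_\Sigma$ be a CM-field. Then $V\otimes L=V_\Sigma\oplus V_{\overline\Sigma}$, where $V_\Sigma$ is the $L$-form of $\oplus_{\sigma\in\Sigma}V_\sigma$, and both summands are isotropic. On the spinor module
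$$
\Lambda=\wedge^*_LV_\Sigma
$$
a vector $v\in V_\Sigma$ acts by exterior multiplication and a vector $v\in V_{\overline\Sigma}$ acts by contraction with $2\psi(v,\cdot)$. This gives an isomorphism $C(V)\otimes L\cong\End_L(\Lambda)$.

\subsection{Lemma.}\label{spinor}
{\it The Hodge structure on the $C(V)$-module $\Lambda$ is
$$
\Lambda=\bigoplus_{i=0}^n\,(\wedge^i_LV_\Sigma)(i-1)_\half .
$$}

\ts
The eigenspace $\Lambda_\rho$ is the exterior algebra of $\oplus_{\sigma\in\rho\Sigma}V_\sigma$. If $\rho\in\Theta$, this space has a basis consisting of $\omega$ and vectors of type $(1,1)$. A monomial of degree $i$ has type $(i+1,i-1)$ if it contains $\omega$ and type $(i,i)$ if it does not. After the two twists these types become $(1,0)$ and $(0,1)$. As $\omega$ acts by exterior multiplication, the $(1,0)$-part is its kernel.

If $\rho\notin\Theta$, there is a basis consisting of $\bar\omega$ and vectors of type $(1,1)$. After twisting, the monomials containing $\bar\omega$ have type $(0,1)$ and the others have type $(1,0)$. Now $\omega$ acts by contraction, and it is orthogonal to all basis vectors except $\bar\omega$. So the $(1,0)$-part is again its kernel.
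\qed

\subsection{Lemma.}\label{idem}
{\it Let $R$ be the centralizer of $\iota(\uu)$ in $C(V)$. Then $R\otimes\Qb$ has a basis of orthogonal idempotents $e_a$, indexed by the multidegrees, with $g(e_a)=e_{ga}$ for $g\in\Gal(\Qb/\QQ)$. For every $\Sigma$, the element $e_a$ acts on $\Lambda\otimes_L\Qb=\oplus_bU_b$ as the projection onto $U_a$. The algebra $R$ acts by Hodge endomorphisms on every left $C(V)$-module.}

\ts
Let $X\in\uu\otimes\Qb$, and let $\partial_X$ be the derivation of $\Lambda\otimes_L\Qb$ which it defines. The operator $\iota(X)-\partial_X$ commutes with the action of $V$, so it is a scalar. Since $\iota(X)$ is a sum of commutators, it has trace zero. This gives
\begin{equation}\label{action}
\iota(X)=\partial_X-\tfrac12{\rm tr}(X|V_\Sigma).
\end{equation}
Hence each $U_a$ is an irreducible representation of $\uu\otimes\Qb$. The centre of $\uu$ is $K^-=\{x\in K:\bar x=-x\}$, and $x\in K^-$ acts on $U_a$ as the scalar
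$$
\sum_{\sigma\in\Sigma}\bigl(a(\sigma)-\tfrac m2\bigr)\sigma(x)
=\tfrac12\sum_{{\rm all}\;\sigma}a(\sigma)\sigma(x).
$$
The first expression shows that these characters of $K^-$ are distinct. The second shows that they are independent of $\Sigma$ and that the Galois group permutes them as it permutes the $a$. Let $e_a\in C(V)\otimes\Qb$ be the corresponding spectral idempotents of $\iota(K^-)$. By Schur's lemma they span $R\otimes\Qb$. In particular $R$ is generated by $\iota(K^-)$, and the last assertion follows from $[\iota(x),\omega]=\epsilon(x)\omega$.
\qed

\subsection{Theorem.}\label{main}
{\it Let $(V,\psi,K)$ be as in \ref{setup}. For a multidegree $a$, let $D_a$ be the division algebra with centre $K_a$ which is Brauer equivalent to $C(V)\otimes K_a$, and let $d_a\in\{1,2\}$ be its degree. There are weight one Hodge structures $S_a$, with an action of $D_a$, which have the following properties.
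\begin{enumerate}
\item[i)] With $a$ running over representatives of the Galois orbits,
$$
C^+(V)\cong\bigoplus_a S_a^{\,2^{n-1}/d_a},\qquad \dim_\QQ S_a=d_an_a[K_a:\QQ].
$$
\item[ii)] For every CM-type $\Sigma$, with $L$ and $i$ as in \ref{wedge},
$$
S_a^{\,[L:K_a]/d_a}\cong(\wedge^a_\Sigma V)(i-1)_\half .
$$
Suppose that $a$ does not take the value $m/2$, as is always the case for odd $m$. Then $D_a=K_a$, and for $\Sigma=\{\sigma:a(\sigma)<m/2\}$ the exponent is $1$.
\item[iii)] For $\rho:K_a\hookrightarrow\CC$ one has $\dim S^{1,0}_{a,\rho}=d_an_a\cdot(\rho a)(\epsilon)/m$.
\item[iv)] If $\End_{Hod}(V)=K$, the $S_a$ in {\rm i)} are simple and pairwise non-isomorphic, and $\End_{Hod}(S_a)=D_a$.
\end{enumerate}}

\ts
Let $e\in R$ be the sum of the $e_b$ over the orbit of $a$. Write $z\in R$ as $\sum z(b)e_b$. By Lemma \ref{idem}, $z\mapsto z(a)$ is an isomorphism $eR\cong K_a$, and $C(V)$ is the direct sum of the sub-Hodge structures $N_a:=eC(V)$.

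Left multiplication by $eR$ and right multiplication by $C(V)$ preserve the Hodge structure on $N_a$. They make $N_a$ a right module over
$$
C(V)\otimes K_a\cong M_{2^n/d_a}(D_a).
$$
Let $S_a\subset N_a$ be the image of a primitive idempotent of this algebra. Then $N_a\cong S_a^{2^n/d_a}$, and $D_a\cong D_a^{op}$ acts on $S_a$. The $\rho$-eigenspace of $N_a$ is $e_{\rho a}C(V)_\CC$, a sum of $2^n$ copies of $U_{\rho a}\otimes\CC$. Together with $C(V)\cong C^+(V)^2$ this proves i). If we choose $\Sigma$ with $\epsilon\in\Sigma$ and put $j=(\rho a)(\epsilon)$, the proportion of the monomials in $U_{\rho a}\otimes\CC$ which contain $\omega$ is $\binom{m-1}{j-1}/\binom mj=j/m$. This proves iii).

For ii), we apply $e_a\in R\otimes L$ to the isomorphism of left modules $C(V)\otimes L\cong\Lambda^{2^n}$. On the left we get the part of $N_a\otimes_\QQ L$ on which the two actions of $K_a$ agree, which is
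$$
N_a\otimes_{K_a}L\cong S_a^{\,2^n[L:K_a]/d_a}.
$$
On the right we get $2^n$ copies of $(\wedge^a_\Sigma V)(i-1)_\half$, by Lemmas \ref{spinor} and \ref{idem}. As $L$ splits $D_a$, the degree $d_a$ divides $[L:K_a]$, and semisimplicity allows us to cancel $2^n$. If $a$ omits the value $m/2$, its stabilizer fixes the CM-type $\{\sigma:a(\sigma)<m/2\}$. For this CM-type $L=K_a$, and hence $d_a=1$.

Finally suppose that $\End_{Hod}(V)=K$. By \ref{modules}, the Hodge endomorphisms of $C(V)$ form the centralizer of $\iota(\uu)\otimes1$ in $\End_\QQ(C(V))=C(V)\otimes C(V)^{op}$. Thus
\begin{equation}\label{end}
\End_{Hod}(C(V))=R\otimes C(V)^{op}\cong\prod_aM_{2^n/d_a}(D_a),
\end{equation}
which is iv).
\qed

\subsection{Remark.}\label{brauer}
The theorem determines the simple factors for every $V$ as in \ref{setup}. Indeed, the smallest sub-Hodge structure $T$ with $\omega\in T_\CC$ is simple and stable under $K$, so $E=\End_{Hod}(T)$ is a CM-field. Part iv) applies to $(T,E)$, and $C(V)$ is a free left $C(T)$-module.

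For even $m$ the $D_a$ are obtained from $\det H$. Write $K=K^+(\sqrt\theta)$ with $K^+$ totally real. Diagonalizing $H$ shows that $\psi$ is the trace of the quadratic form $\langle1,-\theta\rangle\otimes\langle 2h_1,\ldots,2h_m\rangle$ over $K^+$, with $\prod h_j=\det H$. This form has trivial discriminant and Clifford invariant $(\theta,(-1)^{m/2}\det H)$. For even dimensional forms of trivial discriminant, the Clifford invariant of the trace is the corestriction of the Clifford invariant \cite{Ar}. So
\begin{equation}\label{cores}
[C(V)]={\rm cores}_{K^+/\QQ}\bigl(\theta,(-1)^{m/2}\det H\bigr).
\end{equation}
For $r=1$ the orbits are the pairs $\{i,m-i\}$, and we recover the decomposition of \cite{vG} with its split and non-split cases.

\subsection{Corollary.}\label{when}
{\it Suppose that $\End_{Hod}(V)=K$, and let $V_\half$ be the half twist for a CM-type $\Sigma$ of $K$ which contains $\epsilon$. Then $V_\half$ is a summand of a power of $C^+(V)$ if and only if $K_\Sigma\subset\epsilon(K)$. This always holds when $K$ is Galois over $\QQ$, and never when $K$ is a non-Galois quartic field.}

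\ts
Suppose that $K_\Sigma\subset\epsilon(K)$, so that the stabilizer of $\epsilon$ fixes $\Sigma$. Then the rule
$$
g^{-1}\epsilon\in\Phi\quad\Longleftrightarrow\quad g\epsilon\in\Sigma\qquad(g\in\Gal(\Qb/\QQ))
$$
defines a CM-type $\Phi$. It contains $\epsilon$ and is fixed by the stabilizer of $\epsilon$. Let $a(\epsilon)=1$ and let $a$ vanish on the rest of $\Phi$. Then $K_aK_\Phi=\epsilon(K)$ and $\wedge^a_\Phi V\cong V$, and the CM-type $\Theta$ corresponds to $\Sigma$ under $\epsilon$. By Theorem \ref{main}, $V_\half$ is a power of $S_a$.

For the converse, let $z\in R$ and $c\in C(V)$. The trace of $y\mapsto zyc$ on $C(V)^{1,0}$ is the reduced trace of $c$ times $\sum_az(a)n_aa(\epsilon)/m$, the sum being over all multidegrees. This number is fixed by the stabilizer of $\epsilon$. By (\ref{end}), each Hodge endomorphism of a summand of a power of $C(V)$ therefore has trace in $\epsilon(K)$ on the $(1,0)$-part. The trace of $x\in K$ on $(V_\half)^{1,0}$ is
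$$
\epsilon(x-\bar x)+m\sum_{\sigma\in\Sigma}\sigma(\bar x),
$$
and the sums on the right generate $K_\Sigma$. The last assertion holds because the reflex field of a non-Galois quartic CM-field is a quartic field not isomorphic to it.
\qed

\subsection{Proposition.}\label{effective}
{\it Suppose that $\End_{Hod}(V)=K$. Let $W$ be a simple effective Hodge structure of weight $k$ which is a Tate twist of a summand of a tensor power of $C^+(V)$. Then $W\hookrightarrow C^+(V)^{\otimes k}$. In particular, for $k=1$ it is one of the $S_a$.}

\ts
An orthogonal $K$-basis of $V$ gives a Cartan subalgebra $(K^-)^m$ of $\uu$. Choose $\Sigma$ with $\epsilon\in\Sigma$ and write weights as $\lambda(x)=\sum_{\sigma\in\Sigma}\sum_j\lambda_{\sigma,j}\,\sigma(x_j)$. By (\ref{action}) the weights of $C^+(V)$ have coordinates $\pm1/2$, so those of $W$ have coordinates in $k/2+\ZZ$.

The element of $\uu_\CC$ which acts as $(p-q)/2$ on vectors of type $(p,q)$ is a projector of rank one in $\mathfrak{gl}(V_\epsilon)$. It is conjugate to each of the diagonal ones. Since $W$ is effective, all its weights satisfy $|\lambda_{\epsilon,j}|\leq k/2$. The Galois group permutes these weights and is transitive on the embeddings of $K$, so $|\lambda_{\sigma,j}|\leq k/2$ for all $\sigma$ and $j$.

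Let $\lambda$ be the highest weight of an irreducible constituent of $W\otimes\Qb$. For each $\sigma\in\Sigma$ the numbers $\lambda_{\sigma,j}+k/2$ form a partition with at most $k$ columns. Let $a_1(\sigma),\ldots,a_k(\sigma)\geq0$ be the column lengths. By (\ref{action}), $\lambda$ is the highest weight of $U_{a_1}\otimes\ldots\otimes U_{a_k}$. Hence there is a nonzero $\uu$-equivariant map $W\rightarrow C^+(V)^{\otimes k}$ over $\Qb$, and thus one over $\QQ$. Both sides have weight $k$, so it is a morphism of Hodge structures.
\qed

\subsection{Example.}
Let $K^+=\QQ(\sqrt2)$, $\theta=-3-\sqrt2$ and $H=\langle1,-1-\sqrt2\rangle$, and take a very general period, so that $\End_{Hod}(V)=K$. The algebra $(\theta,1+\sqrt2)$ is ramified at the prime $(3+\sqrt2)$, where $1+\sqrt2\equiv5$ is not a square modulo $7$. At the other prime over $7$ we have $\theta\equiv1$, so there the algebra is split, and $K$ embeds in $\QQ_7$. By (\ref{cores}), $C(V)$ is ramified at $7$ and is not split by $K$.

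The Galois group acts on the nine multidegrees as the symmetry group of a square. We find that $KS(V)$ is isogenous to $B_1^8\times B_2^4\times B_3^4$ with $B_j$ simple. Here $B_1$ is a surface of CM-type, $B_2$ is a fourfold whose endomorphism algebra is a quaternion algebra over $\QQ$, and $B_3$ is an eightfold whose endomorphism algebra is a quaternion division algebra over $K$.

\section{Half twists and algebraic cycles}

\subsection{}
From now on $d\in\{4,6\}$, $K=\QQ(\mu_d)\subset\CC$ and $\epsilon$ is the inclusion. Let $A_i$ be an abelian variety with $H^1(A_i,\QQ)=S_i=(\wedge^i_KV)(i-1)_\half$.

The Kuga-Satake inclusion $V\hookrightarrow C^+(V)\otimes C^+(V)$ is given by Clifford multiplication, so it has components in all the $S_i\otimes S_{i+1}$. The component in $S_0\otimes S_1$ was realized geometrically for certain families in \cite{V}, \cite{vG} and \cite{vGI}, see also \cite{BL}. As far as we know, those correspondences do not reach $S_i$ for $2\leq i\leq m-2$. The whole inclusion is known to be algebraic for the K3 surfaces of Paranjape \cite{P} and Floccari \cite{F}, which have Picard number at least $16$. The preprint \cite{O1} treats a family of Picard number $14$. A proof for all K3 surfaces was announced in \cite{O2} but has been withdrawn. We use neither preprint.

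\subsection{Motives.}
Let $\MM$ be the category of motives over $\CC$, with rational coefficients and for homological equivalence, generated by smooth projective curves and surfaces and by Tate twists. Its morphisms are classes of algebraic correspondences, and it contains the motives of abelian varieties. The standard conjectures hold for products of curves and surfaces \cite{Kl}, so $\MM$ is semisimple by Jannsen's theorem \cite{J}. After the usual change of signs it is a Tannakian category with Betti cohomology as fibre functor. A quotient of a smooth variety by a finite group satisfies Poincar\'e duality over $\QQ$, and its motive is the invariant part of the motive of that variety.

We say that $M\in\MM$ {\em comes from a curve} if it is isomorphic to a summand of $h^1$ of a curve, possibly disconnected, or equivalently to $h^1$ of an abelian variety. Such motives are stable under sums, summands and $M\mapsto M^\vee(-1)$. By the Lefschetz $(1,1)$-theorem, all Hodge classes in a tensor product of two of them are algebraic, and so are all Hodge morphisms between them.

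Let $\pp$ be the motive $h^1(A_0)$, with the action of $K$ for which its cohomology is $P:=K_{-\half}$. As $V=S_1\otimes_KP$, the motive
$$
M_i:=\wedge^i_Kh^1(A_1)\otimes_K\pp^{\,i-1}(i-1)
$$
has cohomology $S_i$. Here powers of $\pp$ are tensor powers over $K$. We want to show that $M_i\cong h^1(A_i)$, which amounts to showing that $M_i$ comes from a curve. This is clear for $i=0,1$. Note that $M_i$ does not depend on $\psi$, and that it is a summand of the corresponding motive for $V\oplus K(-1)$, where $K(-1)$ has type $(1,1)$.

Finally, let $\Delta:=\wedge^m_Kh^1(A_1)\otimes_K\pp^{\,m-2}(m-1)$. It has rank one over $K$ and its cohomology has type $(0,0)$. We call it trivial if its cohomology consists of algebraic classes. The wedge product gives isomorphisms in $\MM$:
\begin{equation}\label{dual}
M_{m-i}\cong M_i^\vee(-1)\otimes_K\Delta .
\end{equation}

\subsection{Cyclic covers.}\label{covers}
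We use smooth curves $C$ which are cyclic covers $y^d=f$ of a curve $B$, of the following two kinds.
\begin{enumerate}
\item[(a)] $B=\PP^1$, and $f$ is a binary form of degree $2d$ with $m+2$ distinct roots. All multiplicities are less than $d$ and at least one root is simple.
\item[(b)] $d=6$, $B$ is an elliptic curve, and $f$ is a section with six simple zeroes of $\mathcal L^6$, where $\mathcal L$ is a line bundle of degree one. In this case $m=6$.
\end{enumerate}
On the cohomology of a cyclic cover $y^d=f$ we let $\zeta\in\mu_d$ act by pull-back along $y\mapsto\zeta^{-1}y$. A prime will denote the part on which $\mu_d$ acts through faithful characters. This part is a $K$-vector space. In both cases $H_C:=H^1(C,\QQ)'$ has dimension $m$ over $K$, and $(H_C)^{1,0}_\epsilon$ is a line. It is spanned by $dt/y$ in case (a) and is $H^0(B,\omega_B\otimes\mathcal L)/y$ in case (b). So
$$
V_C:=H_C\otimes_KP
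$$
has $\dim V_C^{2,0}=1$ and half twist $H_C$.

We take for $A_0$ the curve $v^2=u^3+1$ if $d=6$ and $v^2=u^3+u$ if $d=4$. Then $\zeta$ acts on $P$ by pull-back along $(u,v)\mapsto(\zeta^{-2}u,\zeta^{-3}v)$. The functions $\xi=y^2u$ and $\eta=y^3v$ define a rational map from $C\times A_0$ onto the relatively minimal elliptic surface $X_C\rightarrow B$ with equation
\begin{equation}\label{weier}
\eta^2=\xi^3+f\quad(d=6),\qquad\qquad \eta^2=\xi^3+f\xi\quad(d=4).
\end{equation}
Birationally this map is the quotient by $\mu_d$. It embeds $V_C$ in $H^2(X_C,\QQ)$, orthogonally to the zero section and to all components of fibres. We polarize $V_C$ by minus the intersection form of $X_C$.

In case (a), $X_C$ is a K3 surface. These curves occur in \cite{DM}, and for $d=6$, $m=10$ we get Example 3.11 of \cite{vG}. In case (b), $X_C$ has six cuspidal fibres and $b_1=2$, so $b_2=14$. Then $V_C$ is spanned by the orthogonal complement of the section and a fibre, a unimodular lattice. Hence $\psi\cong\langle-1\rangle^2\oplus\langle1\rangle^{10}$ over $\QQ$, and $C(V_C)$ is split.

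By Landherr's theorem, a hermitian form over $K$ is determined by its signature and by its determinant modulo norms. Therefore a form of signature $(m-1,1)$ is an orthogonal summand of any form of signature $(m'-1,1)$ with $m'>m$. For odd $m$, any two forms of signature $(m-1,1)$ are isometric after scaling one of them by a positive rational number. For $m=6$ there is, by (\ref{cores}), only one such form with $C(V)$ split.

\subsection{Lemma.}\label{dense}
{\it Let $C$ be as in \ref{covers}, and suppose that $V$ and $V_C$ are isometric as hermitian spaces. Then there is a deformation $C_1$ of $C$ with its $\mu_d$-action such that $V\cong V_{C_1}$ as polarized Hodge structures with $K$-action.}

\ts
The Hodge structures as in \ref{setup} on this hermitian space are parametrized by a ball, on which the real unitary group acts transitively. Consider the period map from the smooth space of equivariant deformations of $C$ to this ball. Its codifferential is the multiplication map
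$$
(H_C)^{1,0}_\epsilon\otimes(H_C)^{1,0}_{\bar\epsilon}\longrightarrow H^0(C,\omega_C^2)^{\mu_d},
$$
which is injective because the first factor is a line. So the image of the period map contains an open set. The rational points of the unitary group are dense in its real points, by the Cayley transform. Hence one of them moves the period of $V$ into that open set.
\qed

\subsection{Lemma.}\label{fano}
{\it Let a finite group $\Gamma$ act on a smooth projective threefold $T$ whose motive is in $\MM$. Suppose that $T/\Gamma$ is birational to the threefold (\ref{weier}), with $f$ replaced by a nonzero polynomial $F(s_1,s_2)$ of degree at most $2d$. Then $h^3(T)^\Gamma(1)$ comes from a curve.}

\ts
Homogenizing $F$ to degree $2d$, we obtain a hypersurface $Y$ of degree $12$ in $\PP(1,1,1,4,6)$. The right hand side of (\ref{weier}) is squarefree, so $Y$ is normal. It meets the singular locus of the ambient space in one point. By adjunction, its canonical sheaf is $\mathcal O(-1)$ outside a subset of codimension two. General complete intersection curves avoid this subset, pass through a general point of $Y$, and have negative canonical degree. By the theorem of Miyaoka and Mori \cite{MM}, a variety with such curves is uniruled.

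It follows that there is a generically finite morphism $T_1\rightarrow T/\Gamma$, where $T_1$ is obtained from the product of a smooth surface and $\PP^1$ by blowing up points and smooth curves. The K\"unneth and blow-up formulas show that $h^3(T_1)(1)$ comes from a curve, and pull-back embeds $h^3(T)^\Gamma$ in $h^3(T_1)$.
\qed

\subsection{Proposition.}\label{M2}
{\it If $V=V_C$ with $C$ of kind {\rm (a)}, then $M_2$ comes from a curve.}

\ts
Let $T=C\times C\times A_0$. We let $(\zeta_1,\zeta_2)\in\mu_d^2$ act by
$$
(y_1,y_2,u,v)\longmapsto\bigl(\zeta_1y_1,\;\zeta_2y_2,\;(\zeta_1\zeta_2)^{-2}u,\;(\zeta_1\zeta_2)^{-3}v\bigr),
$$
and $\Gamma$ is generated by these maps and the interchange of the two copies of $C$. The group $\mu_d^2$ acts trivially on $H_C\otimes_KH_C\otimes_KP$, and the interchange acts on $H^1(C)\otimes H^1(C)$ by $\alpha\otimes\beta\mapsto-\beta\otimes\alpha$. So $M_2\subset h^3(T)^\Gamma(1)$.

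The invariant functions
$$
s_1=t_1+t_2,\quad s_2=t_1t_2,\quad \xi=(y_1y_2)^2u,\quad\eta=(y_1y_2)^3v
$$
satisfy (\ref{weier}) with $f$ replaced by $F(s_1,s_2)=f(t_1)f(t_2)$, which has degree at most $2d$. They define a map of degree $2d^2=|\Gamma|$ onto this threefold, so Lemma \ref{fano} applies.
\qed

\subsection{}
For $M_3$ we use the covers of kind (b). The third symmetric product of an elliptic curve is a $\PP^2$-bundle, and this leads to sextic covers of the plane branched along six lines. The finiteness of the relevant monodromy group of these surfaces was found in \cite{MSTY}. We need the stronger fact that the corresponding Hodge classes are algebraic.

\subsection{Proposition.}\label{M3}
{\it If $V=V_C$ with $C$ of kind {\rm (b)}, then $M_3$ comes from a curve.}

\ts
Let $Z$ be the quotient of $C^3$ by the permutations of the factors and the $(\zeta_1,\zeta_2,\zeta_3)\in\mu_6^3$ with product $1$. It is a cyclic cover of degree six of ${\rm Sym}^3B$, with coordinate $w=y_1y_2y_3$. It is totally ramified along the divisors $x_j+{\rm Sym}^2B$, where the $x_j$ are the zeroes of $f$, and $\wedge^3_KH_C\subset H^3(Z)'$. The sum map gives a morphism $Z\rightarrow B$. Each fibre $Z_b$ is a cover $w^6=F$ of $\PP^2$, where $F$ defines six distinct lines, at most three of which pass through any point. For all but finitely many $b$ there are no triple points.

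We first compute $H^*(Z_b)'$. Each of its two eigenspaces is the compactly supported cohomology of a rank one local system on the complement of the lines, with the same primitive sixth root of unity as monodromy around every line. When a triple point is blown up, the monodromy around the exceptional curve is $-1$. So the monodromy is nontrivial around every component of a normal crossings boundary, and cohomology agrees with compactly supported cohomology. The complement being affine, we get
$$
H^k(Z_b)'=0\qquad\mbox{for $k\neq2$ and for every $b\in B$.}
$$

Now let $b$ be general. The complement of the lines has Euler characteristic $3-12+15=6$, so $\dim_KH^2(Z_b)'=6$. The sextic surface $Z_b$ has only $A_5$-singularities. It carries the six independent holomorphic forms $g\,ds_1\wedge ds_2/w^5$ with $g$ a monomial of degree at most two, and these lie in the $\bar\epsilon$-eigenspace. Thus the $\epsilon$-eigenspace has type $(0,2)$, and
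$$
\mathcal R_b:=H^2(Z_b)'\otimes_KP\otimes_KP\;\subset\;H^4(Z_b\times A_0^2)
$$
consists of Hodge classes. They are algebraic, for the following reason. The surface $Z_b$ is a finite quotient of a smooth fibre of $C^3\rightarrow B$. The functions $\xi=w^2u$, $\eta=w^3v$ identify $(Z_b\times A_0)/\mu_6$ birationally with the threefold $\eta^2=\xi^3+F$. By Lemma \ref{fano}, the motive $h^2(Z_b)'\otimes_K\pp(1)$ comes from a curve. Hence the Hodge classes in its tensor product with $\pp$ are algebraic.

Let $Y=Z\times A_0^2$, with its map to $B$ and with $\mu_6^3$ acting on its three factors. Then $\mathcal R_b$ is a rational isotypical component of $H^*(Y_b)$. In particular the intersection form is nondegenerate on it. We denote this isotypical component by a superscript $\circ$. The cohomology of $M_3(-2)$ is contained in $H^5(Y)^\circ$.

The relative Hilbert scheme of $Y/B$ has only countably many components, so cycles on a very general fibre spread out. We obtain a dense open $U\subset B$ over which the $\mathcal R_b$ form a local system $\mathcal R$, a finite \'etale cover $U_1\rightarrow U$, and families of $2$-cycles $T_1,\ldots,T_{12}$ over $U_1$ whose classes are a basis of each $\mathcal R_b$. Let $B_1$ be the smooth completion of $U_1$. The closures of the $T_j$ in $Y\times B_1$ define an algebraic correspondence
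$$
\tau:H^5(Y)^\circ\longrightarrow H^1(B_1)(-2)^{12}.
$$
It remains to show that $\tau$ is injective. The kernel of the restriction from $H^5(Y)$ to $H^5(Y_U)$ is spanned by the images of the $H_5(Y_b)$ with $b\notin U$. Since $H^k(Y_b)^\circ=0$ for $k\neq4$ and all $b$, the restriction is injective on $H^5(Y)^\circ$, and the Leray spectral sequence gives $H^5(Y_U)^\circ=H^1(U,\mathcal R)$. This group injects into $H^1(U_1,\mathcal R)$. Pairing with the classes of the $T_j$ maps the latter isomorphically onto $H^1(U_1)(-2)^{12}$. The composition of these injective maps is $\tau$ followed by restriction to $U_1$.
\qed

\subsection{Lemma.}\label{schoen}
{\it If $V=V_C$ with $C$ of kind {\rm (a)}, $d=4$ and $m=5$, then $\Delta$ is trivial.}

\ts
The argument is due to Schoen \cite{Sc}. The form $f$ has one double root and six simple ones. Evaluation at these roots gives linear forms $\ell_1,\ldots,\ell_7$ on ${\rm Sym}^5\PP^1=\PP^5$. Any six of them are independent, so they satisfy a single relation $\sum c_j\ell_j=0$, with all $c_j\neq0$.

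Let $Z$ be the quotient of $C^5$ by the permutations and the elements of $\mu_4^5$ with product $1$. Its motive contains $\wedge^5_Kh^1(C)'$, and it is the normalization of $w^4=\ell_1^2\ell_2\cdots\ell_7$. The Fermat quartic $\sum c_jz_j^4=0$ maps finitely onto $Z$ by $\ell_j=z_j^4$ and $w=z_1^2z_2\cdots z_7$. By the inductive structure of Fermat varieties \cite{SK}, its motive lies in the tensor category generated by the Fermat quartic curve, whose Jacobian is isogenous to $A_0^3$. So $\Delta$ lies in the tensor category generated by $\pp$. All Hodge classes in this category are algebraic, since the Hodge ring of a power of an elliptic curve is generated by divisors.
\qed

\subsection{}
We can now prove the main result of this section. For a projective K3 surface $X$, let $T(X)\subset H^2(X,\QQ)$ be the transcendental part and $t(X)$ its motive. We use the theorem of Buskin \cite{B} (see also \cite{H}) that every rational Hodge isometry between the second cohomology groups of two projective K3 surfaces is algebraic. By Witt's theorem the same holds for transcendental parts.

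The Hodge conjecture for powers of $X$ alone is already known when $\End_{Hod}(T(X))$ is a CM-field, see \cite{RM}, \cite{B} and \cite{Va}. The passage from the usual to the generalized Hodge conjecture below is the method of Grothendieck \cite{G} and Abdulali \cite{Ab}. That an algebraic Kuga-Satake correspondence implies both conjectures for the powers of $X$ is also a result of \cite{O1}.

\subsection{Theorem.}\label{cycles}
{\it Let $(V,\psi,K)$ be as in \ref{setup}. Suppose that $K$ is $\QQ(\sqrt{-1})$ or $\QQ(\sqrt{-3})$ and $\dim V\leq10$, or that $K=\QQ(\sqrt{-3})$, $\dim V=12$ and $C(V)$ is split.
\begin{enumerate}
\item[i)] For all $i$, the isomorphism
$$
H^1(A_i,\QQ)\cong\wedge^i_KH^1(A_1,\QQ)\otimes_KP^{\,i-1}(i-1)
$$
and its inverse are induced by algebraic cycles.
\item[ii)] Suppose that $V=T(X)$ for a projective K3 surface $X$, with $-\psi$ the intersection form. Then the Hodge conjecture and the generalized Hodge conjecture hold for $X^k\times KS(V)^l$, for all $k$ and $l$. In particular the Kuga-Satake correspondence of $X$ is algebraic.
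\end{enumerate}}

\ts
We show that $\Delta$ is trivial and that all $M_i$ come from curves. Adding a summand $K(-1)$ to $V$ does not change $\Delta$, so for both assertions we may enlarge $V$ in this way.

For $d=4$ we may thus assume that $m=5$. After scaling $\psi$, Lemma \ref{dense} gives $V\cong V_C$ with $C$ of kind (a). Then $M_0$, $M_1$ and $M_2$ come from curves by Proposition \ref{M2}, and $\Delta$ is trivial by Lemma \ref{schoen}. Now (\ref{dual}) takes care of $M_3$, $M_4$ and $M_5$.

For $d=6$ we may assume that $m=6$ and that $C(V)$ is split. By Lemma \ref{dense}, $V\oplus K(-1)^4$, suitably polarized, is obtained from a cover of kind (a), and $V$ itself from a cover of kind (b). So $M_2$ and $M_3$ come from curves, by Propositions \ref{M2} and \ref{M3}. The case $i=3$ of (\ref{dual}) shows that $\Delta$ is a summand of $M_3\otimes M_3(1)$, hence it is trivial. Then (\ref{dual}) gives the result for $M_4$, $M_5$ and $M_6$. This proves i).

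For ii), note that $m<2d-2$. By Lemma \ref{dense}, $V$ is an orthogonal summand of $V_C$ for a cover of kind (a) with $f$ squarefree. So $T(X)$ is Hodge isometric to $T(X_C)$. Buskin's theorem and the rational map from $C\times A_0$ to $X_C$ now give
$$
t(X)\cong h^1(A_1)\otimes_K\pp .
$$
By i) and Theorem \ref{main}, the motives of $X$ and $KS(V)$ lie in the Tannakian subcategory of $\MM$ generated by $t(X)$ and $\pp$. Let $G\subset GL(V(1))\times GL(P)$ be the group of this subcategory. Its invariants are the algebraic classes, and it contains the Mumford-Tate group $G_0$ of $V(1)\oplus P$.

The CM-field $E=\End_{Hod}(V)$ is spanned by isometries \cite{RM}, so it acts algebraically on $t(X)$. The form $\psi$ and the action of $K$ on $\pp$ are algebraic as well, and $\Delta\cong\wedge_K^m(t(X)(1))\otimes_K\pp^{-2}(-1)$ is trivial. Therefore
$$
G\subset\{(g,z)\in U_E\times{\rm Res}_{K/\QQ}{\bf G}_m:\;{\det}_Kg=z/\bar z\},
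$$
where $U_E$ is the unitary group of the $E$-vector space $V$. The kernel of the projection of the right hand side to $U_E$ is $\{(1,z):z=\bar z\}$. This is the image of the weight homomorphism, so it lies in $G_0$. By Zarhin's theorem $G_0$ maps onto $U_E$. Hence $G_0=G$, which is the Hodge conjecture for all the varieties $Y=X^k\times KS(V)^l$.

Finally, let $W\subset H^N(Y,\QQ)$ be a simple sub-Hodge structure such that $W(c)$ is effective, of weight $w=N-2c$. Put $A=KS(V)^w$. By Proposition \ref{effective}, applied to the field $E$, $W(c)$ is a summand of $H^w(A)$. By hard Lefschetz, $W$ is then the image of a Hodge morphism from a Tate twist of $H^{2\dim A-w}(A)$, and we have just seen that this morphism is algebraic. If $Z\subset A$ is a smooth linear section of dimension $w$, the Gysin map $H^w(Z)\rightarrow H^{2\dim A-w}(A)$ is surjective. So $W$ is the image of $H^w(Z)$ under a cycle of dimension $\dim Y-c$ on $Z\times Y$. The projection of this cycle to $Y$ has codimension at least $c$ and supports $W$.
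\qed

\subsection{Example.}
Let $f$ be any squarefree polynomial of degree seven, and let $X$ be the K3 surface
$$
\eta^2=\xi^3+f(t).
$$
It has a fibre of type $II^*$ at infinity. The orthogonal complement of the section and the fibre components is therefore unimodular of rank $12$. So either $\dim T(X)\leq10$, or $\dim T(X)=12$ and its Clifford algebra is split. In both cases Theorem \ref{cycles} applies. For very general $f$ the Picard number is $10$, and Theorem \ref{main} gives an isogeny
$$
KS(T(X))\sim(A_0\times A_1\times A_2\times A_3')^{32},\qquad A_3\sim (A_3')^2,
$$
with simple factors of dimension $1$, $6$, $15$ and $10$.

For squarefree $f$ of degree twelve, the family of \cite[3.11]{vG}, Proposition \ref{M2} still realizes the $45$-dimensional factor $A_2$ by algebraic cycles. For the general member of that family we have no such construction for $A_3$, $A_4$ and $A_5$.

\end{document}
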